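\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hess}{\mathrm{Hess}\,}

\title{Dupin hypersurfaces with 6 double principal curvatures and the remaining cases of the Cecil--Ryan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit compact proper Dupin hypersurfaces of $\mathbb S^{13}$ with 6 principal curvatures of multiplicity 2 which are not Lie equivalent to isoparametric hypersurfaces. Together with two simpler examples, they show that the Cecil--Ryan conjecture fails for every possible set of multiplicities once there are more than 3 principal curvatures. We then prove that, up to Lie equivalence, our family contains all proper Dupin hypersurfaces near the isoparametric one.
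\end{abstract}

\section{Introduction}
Let $M$ be a compact, connected hypersurface embedded in the unit sphere $\mathbb S^{n+1}$. It is called proper Dupin if the number $g$ of its distinct principal curvatures is constant and each of them is constant along its own principal distribution. Isoparametric hypersurfaces have this property, and Lie sphere transformations preserve it. In \cite[p.~184]{CR85}, Cecil and Ryan conjectured that every such $M$ is Lie equivalent to an isoparametric hypersurface. This is true for $g\leq3$, \cite{CR78,Mi84}.

The possible multiplicities are known. Thorbergsson proved that $g\in\{1,2,3,4,6\}$, \cite{Th}. If $g=6$, then all multiplicities are equal to $m=1$ or all are equal to $m=2$, \cite{GH}. If $g=4$, then they are $m_1,m_2,m_1,m_2$, and Stolz proved that, up to order, $(m_1,m_2)$ is $(2,2)$, $(4,5)$ or the pair of one of the Clifford examples of \cite{FKM}, \cite{St}.

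In 1989 the conjecture was disproved for most of these multiplicities. Pinkall and Thorbergsson obtained counterexamples for all Clifford pairs by applying a linear map to a focal submanifold, \cite{PT}. Miyaoka and Ozawa obtained counterexamples in $\mathbb S^7$, including the case $g=6$, $m=1$, from the Hopf map $\mathbb S^7\to\mathbb S^4$, \cite{MO}. These are still the only constructions recorded in the recent surveys \cite{Ce21,Ce25,Ce26}. They leave three cases:
\begin{equation}\label{Cases}
g=4,\ (m_1,m_2)=(2,2);\qquad g=4,\ (m_1,m_2)=(4,5);\qquad g=6,\ m=2.
\end{equation}
As far as we know, the conjecture has not been decided in any of them. The first two need only an adaptation of \cite{PT}. The third one needs a new construction.

Our construction relies on a classical fact, also used by Turgay for H-hypersurfaces, \cite{Tu}. There, the Codazzi equation shows that a multiple principal curvature is constant along its leaves and that these leaves are spheres or planes; the hypersurface is then rebuilt from them. We use this in the opposite direction. We build a hypersurface out of spherical leaves in such a way that \emph{all} of its principal curvatures are forced to be multiple, and then the Codazzi equation supplies the Dupin condition. The multiplicities are forced by letting the enveloping spheres depend affinely on an oriented 2-plane of $\mathbb E^7$.

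In this paper, we show that the conjecture is false in all three cases of \eqref{Cases} (Theorems \ref{Main} and \ref{AllMult}). In the first and third cases we also classify the proper Dupin hypersurfaces near the homogeneous isoparametric ones: their Lie equivalence classes form an interval (Theorem \ref{Class}). Section 2 contains the notation and the facts that we quote. In Section 3, we study hypersurfaces with multiple principal curvatures and their deformations. In Section 4, we construct the examples and prove the classification.

\section{Preliminaries}
Let $x:M\to\mathbb S^{n+1}\subset\mathbb E^{n+2}$ be a hypersurface with unit normal $N$, Levi-Civita connection $\nabla$ and shape operator $S$, so that $dN=-dx\circ S$. The Codazzi equation is
\begin{equation}\label{Codazzi}
(\nabla_XS)Z=(\nabla_ZS)X.
\end{equation}
When $g$ is constant, we write the distinct principal curvatures as
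$$k_i=\cot\theta_i,\qquad 0<\theta_1<\cdots<\theta_g<\pi,$$
and we put $\theta_{g+1}=\theta_1+\pi$. The principal distribution of $k_i$ is denoted by $D_i$. We refer to \cite{Ce08,CR15} for the facts in this section.

\subsection{Lie equivalence of hypersurfaces}
We give $\mathbb E^{n+2}\times\mathbb R^2$ the quadratic form $|y|^2-s^2-t^2$. The oriented sphere with center $y$ and radius $r$ is represented by the null vector $(y,\cos r,\sin r)$. The spheres tangent to $M$ at a point are
$$Y_\theta=(\cos\theta\,x+\sin\theta\,N,\ \cos\theta,\ \sin\theta).$$
They span a null 2-plane, and $Y_{\theta_1},\dots,Y_{\theta_g}$ are the curvature spheres. Two hypersurfaces are Lie equivalent if an element of $O(n+2,2)$ carries the null planes of the first onto those of the second. Such a map takes curvature spheres to curvature spheres and preserves their multiplicities.

For even $g\geq 4$ and compact $M$, we define
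\begin{equation}\label{Theta}
\Theta=\prod_{i=1}^g\big(\sin(\theta_{i+1}-\theta_i)\big)^{(-1)^i},\qquad \delta(M)=\max_M|\log\Theta|.
\end{equation}
The function $\Theta$ is a product of the cross-ratios which Miyaoka introduced as Lie curvatures, \cite{Mi89}. Indeed, $\sin(\theta_{i+1}-\theta_i)$ is the determinant of $Y_{\theta_i},Y_{\theta_{i+1}}$ in the basis $Y_0,Y_{\pi/2}$. The alternating product of the absolute values of these determinants does not change if we rescale a curvature sphere or change the basis. A Lie equivalence preserves or reverses the cyclic order of the curvature spheres, so it takes $\Theta$ to $\Theta^{\pm1}$. Hence $\delta$ is a Lie invariant.

\subsection{Isoparametric hypersurfaces}
By \cite{Mu}, an isoparametric hypersurface satisfies $\theta_{i+1}-\theta_i=\pi/g$. Therefore, we have $\delta=0$. If it is compact, then it is a tube of radius $r_0\in(0,\pi/g)$ around either of its focal submanifolds. For $g=4$, the shape operator $A_\eta$ of the focal submanifold of codimension $m_1+1$ has eigenvalues
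\begin{equation}\label{Focal}
|\eta|,\ 0,\ -|\eta|\quad\mbox{with multiplicities}\quad m_2,\ m_1,\ m_2
\end{equation}
for every normal vector $\eta\neq0$.

Now, let $G$ be $SO(5)$ or $G_2$, acting on $\mathbb E^l$ with $l=5$ or $l=7$, respectively. We regard its Lie algebra $\mathfrak g$ as a subspace of $\Lambda^2\mathbb E^l$. Let $T$ be a maximal torus with Lie algebra $\mathfrak t$ and Weyl group $W$. For a positive root $\alpha$, let $\mathfrak m_\alpha$ be its real root plane, $G_\alpha$ its subgroup of rank one and $s_\alpha\in W$ its reflection.

Choose an orthonormal basis $z_0,N_0$ of $\mathfrak t$ with $z_0$ regular. Then the orbit $M_0=\Ad(G)z_0\cong G/T$ is isoparametric in the unit sphere of $\mathfrak g$, with $x=\Ad(h)z_0$ and $N=\Ad(h)N_0$ at the point $hT$. It has $g=4$ or $g=6$ principal curvatures, all of multiplicity 2. The distributions $D_1,\dots,D_g$ correspond to the positive roots, long and short alternately. The leaf of $\alpha$ through $hT$ is the 2-sphere $hG_\alpha T/T$.

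The weights of $\mathbb E^l$ are the short roots and $0$, each of multiplicity one. Let $e_0\in\mathbb E^l$ be a unit vector fixed by $T$, and put
\begin{equation}\label{fv}
f_v(hT)=\langle v,he_0\rangle,\qquad v\in\mathbb E^l.
\end{equation}
If $\alpha$ is long, then $G_\alpha$ fixes $e_0$. If $\alpha$ is short, then $e_0$ generates the 3-dimensional representation of $G_\alpha$. Thus, $f_v$ is constant on the leaves of long roots and is a first spherical harmonic on the leaves of short roots.

\section{Hypersurfaces with multiple principal curvatures}
This section contains the tools needed for both the examples and the classification.

\subsection{Leaves and envelopes}
We begin with the consequence of the Codazzi equation on which the paper rests.

\begin{Lemma}\label{Leaves}
Let $k$ be a principal curvature of constant multiplicity $p>1$, with principal distribution $D$. Then $k$ is constant along $D$, and $D$ is involutive with leaves that are open parts of round $p$-spheres. If $k$ is constant on $M$, then the leaves are totally geodesic in $M$ and have curvature $1+k^2$.
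\end{Lemma}
\begin{proof}
For sections $X,Z$ of $D$, equation \eqref{Codazzi} reads
$$(Xk)Z-(Zk)X+(k-S)[X,Z]=0.$$
The last term is orthogonal to $D$. Taking $X,Z$ independent, we obtain $Xk=0$ and $[X,Z]\in D$. Next, \eqref{Codazzi} gives $\langle(\nabla_XS)Z,U\rangle=(Uk)\langle X,Z\rangle$ for every tangent vector $U$, that is,
$$(k-S)\nabla_XZ=\langle X,Z\rangle\nabla k.$$
Thus, the leaves are totally umbilical in $\mathbb S^{n+1}$, and they are totally geodesic in $M$ if $\nabla k=0$. In that case the Gauss equation gives their curvature.
\end{proof}

\begin{Remark}
This lemma goes back to Otsuki \cite{Ot}; it appears for H-hypersurfaces in \cite[Section 3.2]{Tu}. It implies that a hypersurface whose multiplicities are constant and greater than 1 is proper Dupin.
\end{Remark}

Next, we rebuild a hypersurface from one family of spherical leaves. Let $y:\Sigma\to\mathbb S^{n+1}$ be an immersion and $r:\Sigma\to(0,\pi)$ a function with $|\nabla r|<1$. Let $\varpi:M\to\Sigma$ be the unit normal bundle of $y$. For $\xi\in M$, we put $\nu=-dy(\nabla r)+\sqrt{1-|\nabla r|^2}\,\xi$ and
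\begin{equation}\label{Envelope}
x=\cos r\,y+\sin r\,\nu,\qquad N=\sin r\,y-\cos r\,\nu.
\end{equation}
Since $\langle dy,\nu\rangle=-dr$, we have $\langle dx,N\rangle=0$. We call $x$ the envelope of the spheres $K=(y,\cos r,\sin r)$. Note that $K=Y_r$, and that $x$ is a tube if $r$ is constant.

\begin{Lemma}\label{Nullity}
Assume that the envelope \eqref{Envelope} is an immersion, and let $z\in M$. Then $\cot r$ is a principal curvature whose principal space is tangent to the fiber of $\varpi$. For every $\theta$, the function $F=\langle Y_\theta(z),K\rangle$ on $\Sigma$ and its differential vanish at $\varpi(z)$. If $\cot\theta\neq\cot r$, then the multiplicity of $\cot\theta$ at $z$ is the nullity of the Hessian of $F$ at $\varpi(z)$.
\end{Lemma}
\begin{proof}
Regard $K$ as a map on $M$. For constant $\theta$ and tangent vectors $X,Z$ we have
$$XY_\theta=\big(dx(\cos\theta\,X-\sin\theta\,SX),0,0\big),\qquad
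ZK=\big(dx(\cos r\,Z-\sin r\,SZ),0,0\big)+(Zr)Y_{r+\pi/2}.$$
Therefore, $\langle ZK,ZK\rangle=|\cos r\,Z-\sin r\,SZ|^2$. On the other hand, $\langle dK,dK\rangle=|dy|^2-dr^2$ is positive definite on $\Sigma$. This proves the first claim. The same formulas give $\langle Y_\theta,K\rangle=0$ and $\langle Y_\theta,dK\rangle=0$ on $M$, which is the second claim. By differentiating the last identity we obtain
$$\Hess F(\varpi_*X,\varpi_*Z)=-\langle\cos\theta\,X-\sin\theta\,SX,\ \cos r\,Z-\sin r\,SZ\rangle.$$
The third claim follows by diagonalizing $S$.
\end{proof}

We denote by $Gr_l\subset\Lambda^2\mathbb E^l$ the Grassmannian of oriented 2-planes. Its points are the bivectors $p=a\wedge b$ with $a,b$ orthonormal. The next fact is well known.

\begin{Lemma}\label{Even}
Let $F$ be the restriction to $Gr_l$ of an affine function on $\Lambda^2\mathbb E^l$. Then the Hessian of $F$ has even nullity at each critical point.
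\end{Lemma}
\begin{proof}
Let $F=\langle\omega,\cdot\,\rangle+\mbox{const}$, and let $p=a\wedge b$ be critical. A tangent vector at $p$ is a pair $(u,w)$ of vectors orthogonal to $a$ and $b$. Along the normalization of the curve $(a+tu)\wedge(b+tw)$, the second derivative of $F$ at $t=0$ is
$$2\langle\omega,u\wedge w\rangle-\langle\omega,p\rangle(|u|^2+|w|^2).$$
This quadratic form is invariant under the complex structure $(u,w)\mapsto(w,-u)$. So its kernel is a complex subspace.
\end{proof}

\subsection{Some lemmas on deformations}
Let $M_s$ be a smooth family of hypersurfaces, where $M_0$ is compact and isoparametric. A dot denotes the derivative at $s=0$, and $f=\langle\dot x,N\rangle$ is the normal velocity. If $M_s$ is parametrized as a normal graph over $M_0$, then we have the standard formula
\begin{equation}\label{Sdot}
\dot S=\Hess f+f(I+S^2).
\end{equation}
We call a function on a round sphere affine if it is the sum of a constant and a first spherical harmonic. In dimension at least 2, this holds if and only if its Hessian is proportional to the metric.

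\begin{Lemma}\label{Variation}
Assume that all multiplicities of $M_0$ are greater than 1 and that every $M_s$ has exactly $g$ distinct principal curvatures at each point. Then $f$ is affine on each leaf of $D_i$, and $\dot\theta_i=-\bar f_i$, where $\bar f_i$ is the mean of $f$ over the leaf.
\end{Lemma}
\begin{proof}
Since $\theta_i$ is constant on $M_0$, the parametrization does not affect $\dot\theta_i$, and we may use normal graphs. Let $\Pi_i$ be the spectral projection onto $D_i$. We differentiate $(S-k_i)\Pi_i=0$ and multiply on the left by $\Pi_i$ to get $\Pi_i\dot S\Pi_i=\dot k_i\Pi_i$. By \eqref{Sdot} and Lemma \ref{Leaves}, the Hessian of $f$ on the leaf is $\dot k_i-(1+k_i^2)f$ times the metric. Thus, $f$ is affine there, and its Hessian is $-(1+k_i^2)(f-\bar f_i)$ times the metric. We obtain $\dot k_i=(1+k_i^2)\bar f_i$, which is the claim.
\end{proof}

In the rest of this section, $M_0=G/T$ is the orbit described in Section 2.2.

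\begin{Lemma}\label{Inequivalent}
Let $M_v$, for small $v\in\mathbb E^l$, be a smooth family of hypersurfaces with $g$ double principal curvatures such that $M_{hv}=\Ad(h)M_v$ for $h\in G$. Assume that $s\mapsto M_{sv}$ has normal velocity $cf_v$ for a constant $c\neq0$. Then along this curve we have
\begin{equation}\label{ThetaDot}
\frac{d}{ds}\Big|_{s=0}\log\Theta=\pm\, g\,c\cot(\pi/g)\,f_v.
\end{equation}
For small $v,v'$, the hypersurfaces $M_v$ and $M_{v'}$ are Lie equivalent if and only if $|v|=|v'|$. For small $v\neq0$, the hypersurface $M_v$ is not Lie equivalent to any isoparametric hypersurface.
\end{Lemma}
\begin{proof}
By Lemma \ref{Variation} and the properties of \eqref{fv}, we have $\dot\theta_i=-cf_v$ for long roots and $\dot\theta_i=0$ for short roots. These alternate, so \eqref{Theta} gives \eqref{ThetaDot}.

The group $G$ is transitive on the spheres of $\mathbb E^l$. Hence, $M_v$ and $M_{v'}$ are congruent if $|v|=|v'|$. Now, fix a unit vector $v$. On $M_{sv}$ we can write $\log\Theta=sH(s,\cdot)$ with $H$ smooth. The function $\phi(s)=\max|H(s,\cdot)|$ is Lipschitz, and $\phi(0)>0$ by \eqref{ThetaDot}. Therefore, $\delta(M_{sv})=s\phi(s)$ is strictly increasing for small $s\geq0$. Since $\delta$ is a Lie invariant which vanishes on isoparametric hypersurfaces, the other claims follow.
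\end{proof}

Lemma \ref{Variation} leads us to the space $\mathcal K$ of smooth functions on $M_0$ which are affine on every leaf of every $D_i$. To determine it, we express the Casimir operator through reflections, as is done in the theory of small representations (cf.\ \cite{Re}).

\begin{Prop}\label{Kernel}
Every element of $\mathcal K$ is a linear combination of the functions
\begin{equation}\label{List}
1,\qquad\langle w,x\rangle,\qquad\langle w,N\rangle,\qquad\langle\omega,x\wedge N\rangle,\qquad f_v,
\end{equation}
where $w\in\mathfrak g$, $\omega\in\Lambda^2\mathfrak g$ and $v\in\mathbb E^l$.
\end{Prop}
\begin{proof}
The left action of $G$ and the right action of $W$ on $G/T$ permute the leaves and preserve the degrees of spherical harmonics on them. Thus, both act on $\mathcal K$.

Let $\Delta_\alpha$ be the Laplacian along the leaves of $\alpha$, rescaled to unit spheres, with eigenvalues $j(j+1)$. Let $C$ be the Casimir operator, with eigenvalue $\langle\Lambda,\Lambda+2\rho\rangle$ on the representation of highest weight $\Lambda$, where $2\rho$ is the sum of the positive roots. On functions on $G/T$ we have $C=\sum_{\alpha>0}|\alpha|^2\Delta_\alpha$. The reflection $s_\alpha$ acts on each leaf of $\alpha$ as the antipodal map. Therefore, $\Delta_\alpha=1-s_\alpha$ on $\mathcal K$, and we obtain
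\begin{equation}\label{Casimir}
C=\sum_{\alpha>0}|\alpha|^2(1-s_\alpha)\quad\mbox{on }\mathcal K.
\end{equation}

Let $c_1$ and $c_2$ be the sums of $|\alpha|^2$ over the short and the long positive roots, respectively. The dihedral group $W$ has four characters, on which the right side of \eqref{Casimir} equals $0$, $2c_1$, $2c_2$ and $2c_1+2c_2$. The last value belongs to the sign character. In the other irreducible representations the reflections have trace zero, so their class sums vanish and the value is $c_1+c_2$.

By the Peter--Weyl theorem, the complexification of $\mathcal K$ is therefore spanned by matrix coefficients $h\mapsto\ell(hu)$. Here, $V$ is an irreducible $G$-module, $\ell\in V^*$, and $u\in V^T$ lies in an irreducible $W$-module whose value is the Casimir eigenvalue of $V$.

\textbf{Case 1.} $G=G_2$. We normalize the short roots by $|\alpha|^2=2$. Then $c_1=6$ and $c_2=18$, so the possible values are $0,12,24,36,48$. In the basis of fundamental weights, the Casimir eigenvalue of $\Lambda=(i,j)$ is
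$$2i^2+6ij+6j^2+10i+18j.$$
The eigenvalues not exceeding 48 are $0,12,24,28,42,48$. They belong to $(0,0)$, $(1,0)$, $(0,1)$, $(2,0)$, $(1,1)$ and $(3,0)$, respectively.

\textbf{Case 2.} $G=SO(5)$. We normalize the short roots by $|\alpha|^2=1$. Then $c_1=2$ and $c_2=4$, so the possible values are $0,4,6,8,12$. In orthonormal coordinates, the Casimir eigenvalue of $\Lambda=(i,j)$, $i\geq j\geq0$, is $i(i+3)+j(j+1)$. The eigenvalues not exceeding 12 are $0,4,6,10,12$. They belong to $(0,0)$, $(1,0)$, $(1,1)$, $(2,0)$ and $(2,1)$, respectively.

In both cases, $V$ is the complexification of $\mathbb R$, of $\mathbb E^l$, of $\mathfrak g$, or of the irreducible complement of $\mathfrak g$ in $\Lambda^2\mathfrak g$. In the first three modules, $V^T$ is spanned by $1$, by $e_0$ and by $z_0,N_0$, respectively. In the last one, $u$ transforms by the sign character, so it is fixed by the rotation $-1\in W$. We have
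$$(\Lambda^2\mathfrak g)^T=\Lambda^2\mathfrak t\oplus\bigoplus_{\alpha>0}\Lambda^2\mathfrak m_\alpha,$$
and $-1\in W$ reverses the orientation of each $\mathfrak m_\alpha$. Hence, $u$ is a multiple of $z_0\wedge N_0$. The matrix coefficients of these vectors are the functions \eqref{List}.
\end{proof}

\section{Dupin hypersurfaces with 4 or 6 distinct principal curvatures}
We first give the examples, beginning with the main case, and then the classification.

\subsection{Case $g=6$ and $m=2$}
Let $\times$ be the cross product of $\mathbb E^7$, whose automorphism group is $G_2$. We use the following facts (see \cite{Br}). The form $\langle a\times b,c\rangle$ is alternating. We have $|a\times b|=|a\wedge b|$, and $a\times(a\times b)=-b$ for orthonormal $a,b$. The group $G_2$ is transitive on orthonormal pairs. The linear map $\chi:\Lambda^2\mathbb E^7\to\mathbb E^7$ given by $\chi(a\wedge b)=a\times b$ has kernel $\mathfrak g_2$ and satisfies $\chi\chi^*=3I$. Thus, the orthogonal projection onto $\mathfrak g_2$ is $P=I-\frac13\chi^*\chi$, and
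\begin{equation}\label{Proj}
\langle P\omega,P\omega'\rangle=\langle\omega,\omega'\rangle-\tfrac13\langle\chi\omega,\chi\omega'\rangle.
\end{equation}

Fix $v\in\mathbb E^7$ with $|v|<1/2$. For $p=a\wedge b\in Gr_7$, we put
$$e=a\times b,\qquad\tau=\langle v,e\rangle,\qquad\eta=\langle v,a\rangle b-\langle v,b\rangle a,\qquad\zeta=v\times e+\eta.$$
All four are linear functions of $p$. Write $v=v'+\tau e+v''$, where $v'\in\mathrm{span}\{a,b\}$ and $v''\perp a,b,e$. Since $a\times e=-b$ and $b\times e=a$, we have $v'\times e=-\eta$ and $\zeta=v''\times e$. It follows that $v,\eta,\zeta$ are mutually orthogonal and
\begin{equation}\label{Pyth}
|\eta|^2+|\zeta|^2=|v|^2-\tau^2.
\end{equation}
For $w\perp v$, equation \eqref{Proj} gives
\begin{equation}\label{Products}
|Pp|^2=\tfrac23,\qquad|P(v\wedge w)|^2=\tfrac23|v|^2|w|^2,\qquad\langle Pp,P(v\wedge w)\rangle=\tfrac13\langle2\eta+\zeta,w\rangle.
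\end{equation}
For the last identity we used $\langle p,v\wedge w\rangle=\langle\eta,w\rangle$ and $\langle e,v\times w\rangle=\langle\eta-\zeta,w\rangle$.

Now, we define $X_v:Gr_7\to\mathfrak g_2$ by
\begin{equation}\label{Xv}
X_v(p)=\sqrt{\tfrac32}\;P\big(p+v\wedge(\lambda\eta+\mu\zeta)\big),\qquad
\lambda=\frac{-1}{1+\sqrt{1-|v|^2}},\quad\mu=\frac{-2}{1+\sqrt{1-4|v|^2}}.
\end{equation}
The constants satisfy $2\lambda+|v|^2\lambda^2=\mu+|v|^2\mu^2=-1$. Therefore, \eqref{Products} and \eqref{Pyth} imply
\begin{equation}\label{Null}
|X_v|^2=1+(2\lambda+|v|^2\lambda^2)|\eta|^2+(\mu+|v|^2\mu^2)|\zeta|^2=1-|v|^2+\tau^2.
\end{equation}

\begin{theorem}\label{Main}
Fix $r_0\in(0,\pi/6)$. For $v\in\mathbb E^7$, let $M_v$ be the envelope of the spheres of $\mathbb S^{13}\subset\mathfrak g_2$ with centers and radii
\begin{equation}\label{Spheres}
y_v(p)=\frac{X_v(p)}{|X_v(p)|},\qquad r_v(p)=r_0+\arctan\frac{\langle v,a\times b\rangle}{\sqrt{1-|v|^2}},\qquad p=a\wedge b\in Gr_7.
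\end{equation}
Then there is $\varepsilon>0$ such that the following hold for $|v|,|v'|<\varepsilon$.
\begin{enumerate}
\item[(i)] $M_v$ is a compact, connected, embedded proper Dupin hypersurface with 6 principal curvatures of multiplicity 2.
\item[(ii)] $M_v$ is Lie equivalent to an isoparametric hypersurface if and only if $v=0$.
\item[(iii)] $M_v$ and $M_{v'}$ are Lie equivalent if and only if $|v|=|v'|$.
\end{enumerate}
\end{theorem}
\begin{proof}
First, let $v=0$. The bivector $\chi^*e$ is the complex structure $e\times$ on $e^\perp$. So it equals $p+p'+p''$ for mutually orthogonal planes $p,p',p''$, and
$$Pp=\tfrac13(2p-p'-p'').$$
This bivector determines $p$. Thus, the equivariant map $y_0$ embeds $Gr_7$ as a 10-dimensional adjoint orbit. Its tube $M_0$ of radius $r_0$ is a principal orbit $G_2/T$ as in Section 2.2. If $T\in M_0$ lies over $p_0$, then $T$ fixes $p_0$, and we can take $e_0=\chi(p_0)$.

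The maps $y_v$ and $r_v$ depend smoothly on $v$. For small $v$, we identify the unit normal bundle of $y_v$ with that of $y_0$ by orthogonal projection and normalization. Then \eqref{Envelope} gives a smooth family of embeddings $x_v:M_0\to\mathbb S^{13}$, and $M_{hv}=\Ad(h)M_v$ for $h\in G_2$.

By \eqref{Null}, the vector $K=(y_v,\cos r_v,\sin r_v)$ is a positive multiple of the vector obtained from
$$\big(X_v(p),\ \sqrt{1-|v|^2},\ \tau\big)$$
by rotating the last two coordinates through the fixed angle $r_0$. The latter vector is an affine function of $p$. Hence, each function $F$ of Lemma \ref{Nullity} is an affine function of $p$ multiplied by a positive function. Since $F$ and $dF$ vanish at the point in question, the positive factor does not change the nullity of the Hessian. By Lemma \ref{Even}, this nullity is even. The fibers of the envelope have dimension 2. So Lemma \ref{Nullity} shows that every principal curvature of $M_v$ has even multiplicity at every point.

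For small $v$, the 12 eigenvalues of the shape operator lie in six disjoint intervals around the principal curvatures of $M_0$, two in each. By the previous paragraph, the two eigenvalues in each interval coincide. Thus, $M_v$ has 6 double principal curvatures everywhere, and it is proper Dupin by Lemma \ref{Leaves}. This proves (i).

Finally, we have $y_v=y_0+O(|v|^2)$ and $r_v=r_0+\tau+O(|v|^2)$. We differentiate $\langle x_{sv},y_{sv}\rangle=\cos r_{sv}$ at $s=0$ and use $y_0=\cos r_0\,x+\sin r_0\,N$. This gives the normal velocity $f=-\tau$. The point $hT$ lies over $hp_0$, where $\tau=\langle v,he_0\rangle$. So $f=-f_v$, and Lemma \ref{Inequivalent} gives (ii) and (iii).
\end{proof}

\begin{Remark}
Cecil, Chi and Jensen revised the conjecture by adding the hypothesis of constant Lie curvatures, \cite{CCJ}. Our examples do not bear on that statement. Indeed, $f_v$ changes sign, so $\Theta$ is not constant on $M_v$ for small $v\neq0$ by \eqref{ThetaDot}.
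\end{Remark}

\subsection{Case $g=6$ and $m=1$}
The examples of Miyaoka and Ozawa with $g=6$ are the preimages under the Hopf map of Dupin hypersurfaces of $\mathbb S^4$ with 3 principal curvatures. Each principal curvature $\cot\theta$ of the base gives the two principal curvatures $\cot(\theta/2)$ and $\cot((\theta+\pi)/2)$, \cite{MO}. Thus, $\theta_{i+3}=\theta_i+\pi/2$, and \eqref{Theta} gives $\delta=0$. A section of $M_v$ shows that there are other examples.

\begin{Prop}
There are compact, connected, embedded proper Dupin hypersurfaces of $\mathbb S^7$ with 6 principal curvatures which are Lie equivalent neither to an isoparametric hypersurface nor to an example of Miyaoka and Ozawa.
\end{Prop}
\begin{proof}
Let $\sigma\in G_2$ be an involution which represents $-1\in W$. This element of $W$ is the product of the reflections in a long and a short root, so $\sigma e_0=-e_0$. The isometry $\iota=-\Ad(\sigma)$ fixes $\mathfrak t$ and acts on each $\mathfrak m_\alpha$ as a reflection. Hence, its fixed set in $\mathbb S^{13}$ is a great sphere $\mathbb S^7$.

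Take $v=se_0$. The map \eqref{Xv} is linear in $p$, even in $v$ and equivariant. Therefore, $y_v(-\sigma p)=\iota y_v(p)$ and $r_v(-\sigma p)=r_v(p)$. It follows that $x_v$ and its normal commute with $\iota$.

Let $M'$ be the component through $z_0$ of the fixed set of $\iota$ in $M_0$. It is compact and has dimension 6. Then $x_v(M')$ is a hypersurface of $\mathbb S^7$, and its shape operator is the restriction of that of $M_v$. Along $M'$, the involution $\iota$ preserves each $D_i$. Its fixed subspace in $D_i$ is a line at $z_0$ for $s=0$, and so it is always a line by continuity. Thus, $x_v(M')$ has 6 simple principal curvatures, which are the restrictions of those of $M_v$, and it is proper Dupin. Since $f_{e_0}(z_0)=1$, equation \eqref{ThetaDot} shows that $\delta>0$ for small $s\neq0$.
\end{proof}

\subsection{Case $g=4$}
The following proposition is the construction of Pinkall and Thorbergsson \cite{PT}, written without reference to Clifford systems.

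\begin{Prop}\label{Four}
Let $\Sigma\subset\mathbb S^{n+1}$ be a focal submanifold of a compact isoparametric hypersurface with $g=4$ and $m_1,m_2>1$, and fix $r_0\in(0,\pi/4)$. Let $B$ be a symmetric matrix such that $\langle By,y\rangle=0$ for all $y\in\Sigma$ and $By\neq0$ for some $y\in\Sigma$. If $B$ is small enough, then the tube of radius $r_0$ around $(I+B)^{1/2}\Sigma$ is a compact, embedded proper Dupin hypersurface with the same multiplicities and with $\delta>0$.
\end{Prop}
\begin{proof}
The submanifold $(I+B)^{1/2}\Sigma$ lies in $\mathbb S^{n+1}$, and its tube is embedded for small $B$. By differentiating $\langle By,y\rangle=0$ twice, we see that $By$ is normal to $\Sigma$ and that $\langle BX,Z\rangle=-\langle A_{By}X,Z\rangle$ for tangent vectors $X,Z$. So the new induced metric is $\langle(I-A_{By})X,Z\rangle$.

The new unit normals have the form $(I+B)^{-1/2}\eta$, where $\eta\neq0$ is normal to $\Sigma$ in the sphere. The corresponding second fundamental form is $\langle A_\eta X,Z\rangle$. Hence, the principal space of a number $\kappa$ is the kernel of $A_{\eta+\kappa By}-\kappa I$. By \eqref{Focal}, the principal curvatures are $0$, with multiplicity $m_1$, and the roots $\kappa_-<0<\kappa_+$ of
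\begin{equation}\label{Quadratic}
(1-|By|^2)\kappa^2-2\langle\eta,By\rangle\kappa-|\eta|^2=0,
\end{equation}
each with multiplicity $m_2$.

On the tube we have $\theta_1=r_0$, with multiplicity $m_1$, and $\cot(\theta_j-\theta_1)=-\kappa_-,\,0,\,-\kappa_+$ for $j=2,3,4$. Thus, the tube is proper Dupin by Lemma \ref{Leaves}, and \eqref{Theta} gives $\Theta=-\kappa_-/\kappa_+$. By \eqref{Quadratic}, we have $\Theta\neq1$ when $\eta$ is parallel to $By\neq0$.
\end{proof}

The homogeneous isoparametric hypersurfaces with multiplicities $(2,2)$ and $(4,5)$ are the principal orbits of $SO(5)$ in $\Lambda^2\mathbb R^5$ and of $U(5)$ in $\Lambda^2\mathbb C^5$. In both cases, the unit decomposable bivectors form a focal submanifold. They span the whole space and satisfy $y\wedge y=0$. Therefore, Proposition \ref{Four} applies to the matrices $B_v$ defined by
\begin{equation}\label{Bv}
\langle B_v\omega,\omega'\rangle=\mathrm{Re}\,\frac{v\wedge\omega\wedge\omega'}{\mathrm{vol}}
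\end{equation}
for small $v\neq0$ in $\mathbb R^5$ or $\mathbb C^5$, where $\mathrm{vol}$ is the standard 5-vector.

\begin{theorem}\label{AllMult}
Let $g\geq4$, and let $m_1,\dots,m_g$ be the multiplicities of a compact proper Dupin hypersurface of a sphere. Then there is a compact proper Dupin hypersurface with these multiplicities which is not Lie equivalent to any isoparametric hypersurface.
\end{theorem}
\begin{proof}
By the results of \cite{Th,GH,St} stated in Section 1, the multiplicities are those of a Clifford example, or $g=6$ and $m=1$, or one of the cases \eqref{Cases}. The first two possibilities are covered by \cite{PT} and \cite{MO}. The cases \eqref{Cases} are covered by Proposition \ref{Four} with \eqref{Bv}, and by Theorem \ref{Main}.
\end{proof}

\subsection{Classification near the adjoint orbits}
For $G=G_2$, let $M_v$ be the family of Theorem \ref{Main}. For $G=SO(5)$, let $M_v$ be the tube of radius $r_0$ around $(I+B_v)^{1/2}Gr_5$, where $v\in\mathbb E^5$. In both cases, every principal orbit occurs as $M_0$ for a suitable $r_0$.

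In the second case, differentiating $\langle x,y\rangle=\cos r_0$ shows that the normal velocity of $s\mapsto M_{sv}$ is $-\frac12\langle B_vy,\xi\rangle$, where $x=\cos r_0\,y+\sin r_0\,\xi$. At the point $hT$, the bivectors $y$ and $\xi$ are two orthogonal planes in $(he_0)^\perp$. So the velocity is $\pm\frac12f_v$, and Lemma \ref{Inequivalent} applies to this family as well.

\begin{theorem}\label{Class}
Let $M_0$ be a principal adjoint orbit of $SO(5)$ in $\mathbb S^9$ or of $G_2$ in $\mathbb S^{13}$, and let $g$ be the number of its distinct principal curvatures. Then there is a $C^2$-neighborhood of $M_0$ in which a smooth hypersurface is proper Dupin with $g$ principal curvatures if and only if it is Lie equivalent to $M_v$ for some small $v\in\mathbb E^l$. The number $|v|$ is uniquely determined.
\end{theorem}
\begin{proof}
The hypersurfaces $M_v$ are proper Dupin, and the uniqueness of $|v|$ follows from Lemma \ref{Inequivalent}. It remains to show that there are no other examples.

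A hypersurface near $M_0$ is a normal graph $\cos u\,x+\sin u\,N$, where $\|u\|_{C^2}$ is small. Let $S_u$ be its shape operator, and let $\Pi_i$ be the spectral projection of $S_u$ belonging to the two eigenvalues near $k_i$. We put
$$\mathcal D_i(u)=\big(S_u-\tfrac12\mathrm{tr}(S_u\Pi_i)\big)\Pi_i,\qquad\mathcal D=(\mathcal D_1,\dots,\mathcal D_g).$$
Then $\mathcal D(u)$ is a smooth function of the 2-jet of $u$. It vanishes if and only if the graph has $g$ double principal curvatures.

We have $\mathcal D_i=\Pi_i\mathcal D_i\Pi_i$ and $\mathcal D_i(0)=0$. Therefore, by \eqref{Sdot}, the linearization $\mathcal L$ of $\mathcal D$ at $0$ sends $f$ to the trace-free parts of $\Hess f|_{D_i}$, $i=1,\dots,g$. By Lemma \ref{Leaves}, its kernel is $\mathcal K$. Its symbol is injective, because a non-zero covector has a non-zero component in some $D_i$, and a form of rank one on a plane is not a multiple of the metric. Thus, there is a constant $C_1$ such that
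\begin{equation}\label{Elliptic}
\|w\|_{H^2}\leq C_1\|\mathcal Lw\|_{L^2}\qquad\mbox{for all }w\perp\mathcal K\mbox{ in }L^2.
\end{equation}

For $\gamma\in O(n+2,2)$ near the identity and small $v$, the Lie image $\gamma M_v$ is the graph of a function $u(\gamma,v)$. This function depends smoothly on $(\gamma,v)$ and satisfies $\mathcal D(u(\gamma,v))=0$. Its derivative at $(I,0)$ in the direction of $\Omega\in\mathfrak{so}(n+2,2)$ is
$$\big\langle\Omega(x,1,0),(N,0,1)\big\rangle.$$
As $\Omega$ varies, these functions fill the span of the first four types in \eqref{List}. The derivative in the direction $v$ is a non-zero multiple of $f_v$. Let $\pi_{\mathcal K}$ be the $L^2$-projection onto $\mathcal K$. By Proposition \ref{Kernel}, the map $(\gamma,v)\mapsto\pi_{\mathcal K}u(\gamma,v)$ is a submersion at $(I,0)$.

Now, assume that $\mathcal D(u)=0$ and that $\|u\|_{C^2}$ is small. Using a local section of this submersion, we find $u'=u(\gamma,v)$ with $\pi_{\mathcal K}u'=\pi_{\mathcal K}u$ and $\|u'\|_{C^2}\leq C_2\|u\|_{C^2}$. Put $w=u-u'$. Since $\mathcal D(u)=\mathcal D(u')=0$, the mean value theorem on the space of 2-jets gives the pointwise estimate
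$$|\mathcal Lw|\leq C_3\|u\|_{C^2}\big(|w|+|\nabla w|+|\nabla^2w|\big).$$
Together with \eqref{Elliptic}, this implies $\|w\|_{H^2}\leq C_4\|u\|_{C^2}\|w\|_{H^2}$. If $C_4\|u\|_{C^2}<1$, then $w=0$, and the graph of $u$ is $\gamma M_v$.
\end{proof}

\begin{Remark}
Theorem \ref{Class} concerns hypersurfaces close to the isoparametric one. We do not know whether every compact proper Dupin hypersurface with 4 or 6 double principal curvatures lies, up to Lie equivalence, in a continuation of these two families.
\end{Remark}

\end{document}
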